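\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\hcb}{\mathrm{H}_{\mathrm{cb}}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\dist}{dist}

\title[Subdivision and bounded cohomology]{Subdivision and the bounded cohomology\\ of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

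\begin{abstract}
We give a short proof of Monod's theorem that algebraic groups over non-Archimedean local fields are boundedly acyclic. By cutting edges along walls and taking cones, we replace each simplex spanned by points of a Euclidean building, equivariantly, by a bounded number of simplices lying in apartments. The vanishing theorem and the flatmate conjecture both follow.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem of Monod~\cite{Flat}.

\begin{ithm}[Algebraic groups]\label{ithm:algebraic}~\\
If $\GG$ is a group scheme of finite type over a non-Archimedean local field $k$, then $\hcb^n(\GG(k))=0$ for all $n\geq 1$.
\end{ithm}

\noindent
Here $\hcb^\bullet$ is continuous bounded cohomology with trivial real coefficients, and $\GG(k)$ carries the topology coming from $k$. The characteristic is arbitrary, and $\GG$ need not be affine, smooth or connected. As in~\cite{Flat}, structure theory reduces the problem to a geometric one.

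\begin{ithm}[Buildings]\label{ithm:building}~\\
If a locally compact group $G$ admits a proper, strongly transitive action on a locally finite Euclidean building, then $\hcb^n(G)=0$ for all $n\geq 1$.
\end{ithm}

\subsection*{Earlier work}
Bucher and Monod~\cite{BM} proved Theorem~\ref{ithm:building} for trees. They wrote down a bounded equivariant projection from all chains onto the chains made of aligned tuples, and then restricted cocycles to a line. In higher rank they proposed to use the tuples that lie in an apartment. They conjectured that the resulting \emph{flatmate complex} has a bounded contracting homotopy, and explained why this would imply vanishing.

Monod~\cite{Flat} proved the conjecture by way of the nerve of the apartment system. Shellability and the classical nerve theorem show that finite subcomplexes of this nerve lie in contractible ones of controlled size. A support control theorem turns this into uniform acyclicity of the nerve. The conclusion is then transported to the flatmate complex by uniform nerve theorems, first for finite and then for infinite covers, which in turn rest on a uniform carrier lemma. Applications to $S$-arithmetic groups are derived from Theorem~\ref{ithm:algebraic} in~\cite[\S4.3]{Flat}; we do not repeat them.

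\subsection*{Straightening and the present approach}
We construct the higher rank analogue of the Bucher--Monod projection directly. Call \emph{simplex} any finite tuple of points of the building, not necessarily vertices. A simplex is \emph{flat} if it lies in an apartment, and a chain is flat if all its simplices are. Chains have integer coefficients and carry the $\ell^1$-norm.

\begin{ithm}[Straightening]\label{ithm:straight}~\\
For every Euclidean building $X$ there is a chain map $\Phi$ from all chains to flat chains which is the identity on flat chains, commutes with the automorphisms of $X$, and is bounded in each degree.
\end{ithm}

\begin{icor}[Flatmates]\label{icor:flatmate}~\\
The flatmate complex of any Euclidean building has a contracting homotopy which is bounded in each degree.
\end{icor}

The idea is as follows. One would like to fill a flat cycle by coning it to a point $o$, but the cone over a flat simplex need not be flat. It does become flat once the simplex has been cut along a bounded number of walls. The cutting can be done one edge at a time, by a three-term formula. Moreover, it never leaves the convex hull of the simplex, so that equivariance requires no averaging. No nerves, carriers or shellings are involved, and the bounds are obtained by counting cuts.

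Several ingredients are borrowed. Flat chains, and the restriction to one apartment in Section~\ref{sec:aut}, come from~\cite{BM} and~\cite[\S4.1]{Flat}. The fact that an apartment is covered by boundedly many apartments through a given chamber is also the geometric input of~\cite[Prop.~3.1]{Flat}, where it is traced to~\cite{Hitz,BS}; we prove the version that we need. Bounding the number of simplices in a filling is the idea behind support control~\cite[\S2.2]{Flat}. Edge subdivision goes back to Alexander~\cite{Alexander}, and we use it much as barycentric subdivision is used to prove excision. Our contribution is to combine these into a direct construction that replaces the simplicial machinery of~\cite{Flat}.

\section{Simplicial tools}

\subsection{Notation}
In this section $X$ is any CAT(0) space. An \textbf{$n$-simplex} is a tuple $\sigma=(x_0,\ldots,x_n)\in X^{n+1}$. The $x_i$ are its \textbf{entries}, and $\hull\sigma$ is their convex hull. Let $C_n$ be the free abelian group on the $n$-simplices, with the usual boundary $\partial$ and with $C_{-1}=\ZZ$ generated by the empty tuple. We use the $\ell^1$-norm, so that a chain of norm $r$ is a signed sum of $r$ simplices. A chain \textbf{lies in} $Y\se X$ if all entries of its simplices do. Every map $X\to X$ induces a chain map.

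The \textbf{cone} with apex $x\in X$ is given by $x*(x_0,\ldots,x_n)=(x,x_0,\ldots,x_n)$ and linearity. It preserves norms and satisfies
\begin{equation}\label{eq:cone}
\partial(x*z)=z-x*\partial z.
\end{equation}
We record a standard consequence.

\begin{lem}\label{lem:homotopy}
Let a group $G$ act on $X$. Let $\Phi\colon C_\bullet\to C_\bullet$ be an equivariant chain map which is bounded in each degree and is the identity in degrees $\leq 0$. Then there are bounded equivariant homomorphisms $D\colon C_n\to C_{n+1}$ with $1-\Phi=\partial D+D\partial$.
\end{lem}

\begin{proof}
Put $D=0$ in degrees $\leq 0$. For $\sigma=(x_0,\ldots,x_n)$ with $n\geq 1$, define inductively
\[
D\sigma=x_0*(\sigma-\Phi\sigma-D\partial\sigma).
\]
The chain in parentheses has boundary $(1-\Phi-\partial D)\partial\sigma=D\partial\partial\sigma=0$, so it equals $\partial D\sigma$ by~\eqref{eq:cone}. Boundedness and equivariance pass from each degree to the next.
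\end{proof}

\subsection{Subdividing an edge}
Let $p$ be an interior point of a geodesic segment $[a,b]$. Let $\alpha\colon X\to X$ send $a$ to $p$ and fix all other points; let $\beta$ do the same for $b$. These two maps commute. The \textbf{subdivision of $[a,b]$ at $p$} is the chain map
\[
S=\alpha+\beta-\alpha\beta=1-(1-\alpha)(1-\beta).
\]
For instance, $S(a,b)=(p,b)+(a,p)-(p,p)$.

\begin{lem}\label{lem:edge}
Let $\sigma$ be a simplex and $z$ a cycle.
\begin{enumerate}[(i)]
\item If $\sigma$ does not contain both $a$ and $b$, then $S\sigma=\sigma$. Otherwise, $S\sigma$ is a signed sum of three simplices lying in $\hull\sigma$, none of which contains both $a$ and $b$. Their only possible new entry is $p$.
\item The chain $p*(\sigma-S\sigma)$ lies in $\hull\sigma$ and has norm at most $4$.
\item We have $z-Sz=\partial\big(p*(z-Sz)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma$ misses $a$ or $b$, then it is killed by $1-\alpha$ or by $1-\beta$, so $\sigma-S\sigma=0$. If it contains both, then $p\in\hull\sigma$, and the three simplices are $\alpha\sigma$, $\beta\sigma$ and $\alpha\beta\sigma$. This proves (i) and (ii). Since $z-Sz$ is a cycle, (iii) follows from~\eqref{eq:cone}.
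\end{proof}

\section{Flat chains in Euclidean buildings}

\subsection{Euclidean buildings}
From now on, $X$ is the geometric realisation of a discrete Euclidean building, possibly reducible, with a given system of apartments. Automorphisms are understood to preserve this system. We scale the irreducible factors so that their chambers have diameter one; automorphisms are then isometries. The space $X$ is CAT(0), and its apartments are convex subsets isometric to a Euclidean space~\cite[\S11.2]{AB}. In particular, every simplex lying in the convex hull of a flat simplex is flat.

Chambers and half-apartments are taken to be closed. A wall of an apartment $A$ \textbf{separates} two points of $A$ if they lie strictly on opposite sides of it. Write $\dist$ for the gallery distance between chambers. Besides the axiom that any two chambers lie in an apartment, we use three basic facts~\cite[\S3.6, \S4.4]{AB}.

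\begin{enumerate}[(B1)]
\item The distance between two chambers of an apartment is the number of its walls that separate their interiors.
\item For each chamber $E$ of an apartment $A$, there is a retraction $\rho$ of the chambers of $X$ onto those of $A$ which does not increase distances and preserves distances to $E$.
\item An apartment contains every minimal gallery between two of its chambers. Consequently, if two apartments $A,A'$ share a chamber, the union of their common chambers is an intersection of half-apartments of $A$.
\end{enumerate}

The walls of an apartment fall into finitely many parallel classes, say $s$. The corresponding linear hyperplanes divide its space of translations into open cones $V_1,\ldots,V_q$. We set $m=2sq$, which depends only on the Coxeter type of $X$.

\begin{lem}\label{lem:walls}
Let $o\in X$ and let $\sigma$ be a simplex in an apartment $A$. There is a set of at most $m$ walls of $A$ with the following property. If $\tau$ is a simplex in $\hull\sigma$ and none of these walls separates two entries of $\tau$, then $o*\tau$ is flat.
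\end{lem}

\begin{proof}
Let $C$ be a chamber containing $o$, and let $B$ be the union of the finitely many chambers of $A$ that meet $\hull\sigma$. For each $i\leq q$, choose a chamber $D_i$ of $A$ so far away in the direction $V_i$ that $y-e\in V_i$ for all $y\in D_i$ and $e\in B$. Choose an apartment $A_i$ containing $C$ and $D_i$.

We claim that every chamber $E\se B$ lies in some $A_i$. Let $\rho$ be as in~(B2). Pick interior points $x$ of $\rho(C)$ and $e$ of $E$, and then $i$ such that $e-x\in\overline{V_i}$. If $y$ is an interior point of $D_i$, then also $y-e\in V_i$. Hence any affine function defining a wall is monotone along the sequence $x,e,y$, and no wall separates $e$ from both $x$ and $y$. By (B1) and (B2),
\begin{align*}
\dist(C,D_i)\geq\dist(\rho(C),D_i)&=\dist(\rho(C),E)+\dist(E,D_i)\\
&=\dist(C,E)+\dist(E,D_i).
\end{align*}
So $E$ is on a minimal gallery from $C$ to $D_i$, and the claim follows from~(B3).

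Let $P_i$ be the union of the chambers common to $A$ and $A_i$. By the claim, the $P_i$ cover $\hull\sigma$. By (B3), each $P_i$ is an intersection of half-apartments of $A$. At most $2s$ of them are needed, namely the smallest one on each side for each parallel class. We take the walls of these half-apartments, for all $i\leq q$.

Now let $\tau$ be as in the statement. Its barycentre lies in some $P_i$. A half-apartment which contains the barycentre, and whose wall separates no two entries of $\tau$, contains all entries of $\tau$. Thus $\tau$ lies in $P_i$, and $o*\tau$ lies in $A_i$.
\end{proof}

\subsection{Filling flat cycles}
The next proposition is the heart of the proof.

\begin{prop}\label{prop:fill}
For all $n,r\geq 1$ there is a constant $R=R(n,r,m)$ with the following property. Every flat $n$-cycle $z$ of norm at most $r$ lying in a convex set $Y\se X$ is the boundary of a flat chain of norm at most $R$ lying in $Y$.
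\end{prop}

\begin{proof}
We may assume $z\neq0$. Fix $o\in Y$ and write $z$ as a signed sum of at most $r$ flat simplices $\sigma_j$ lying in $Y$. For each $j$, choose an apartment $A_j$ containing $\sigma_j$ and walls of $A_j$ as in Lemma~\ref{lem:walls}. This gives at most $rm$ pairs $(j,H)$, where $H$ is one of the walls chosen for $\sigma_j$.

We shall apply a sequence of edge subdivisions to all the $\sigma_j$ simultaneously. The simplices obtained from $\sigma_j$ at a given stage are called its \emph{pieces}. By Lemma~\ref{lem:edge}(i), each piece lies in the convex hull of the piece it came from. In particular, all pieces of $\sigma_j$ lie in $\hull{\sigma_j}\se A_j\cap Y$.

There is one round of subdivisions for each pair $(j,H)$. Let $Z$ be the set of all entries of all pieces at the start of the round. For each pair of points $a,b\in Z\cap A_j$ separated by $H$, in any order, subdivide $[a,b]$ at the point where it meets $H$. After this subdivision no piece contains both $a$ and $b$. The rest of the round cannot create such a piece, nor any new separated pair, because it only introduces entries lying on $H$. So at the end of the round, each piece of $\sigma_j$ lies in one of the two half-apartments of $A_j$ bounded by $H$. This persists in later rounds, since half-apartments are convex.

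A round consists of at most $|Z|^2$ subdivisions, each adding at most one point to $Z$. Initially $|Z|\leq(n+1)r$, and there are at most $rm$ rounds. Hence the total number $t$ of subdivisions is bounded in terms of $n$, $r$ and $m$.

Denote the subdivisions by $S_1,\ldots,S_t$, performed at the points $p_1,\ldots,p_t$. Put $z_0=z$ and $z_i=S_iz_{i-1}$. These are flat cycles lying in $Y$, and $\|z_i\|\leq 3^ir$. Consider
\[
w=o*z_t+\sum_{i=1}^t p_i*(z_{i-1}-z_i).
\]
The first term is flat by Lemma~\ref{lem:walls}, and the others are flat by Lemma~\ref{lem:edge}(ii). All of them lie in $Y$. Finally, $\partial w=z$ by~\eqref{eq:cone} and Lemma~\ref{lem:edge}(iii), and
\[
\|w\|\leq 3^tr+4r\sum_{i=1}^t3^{i-1}\leq 3^{t+1}r.\qedhere
\]
\end{proof}

\subsection{Straightening}

\begin{proof}[Proof of Theorem~\ref{ithm:straight}]
We define $\Phi$ by induction on the degree $n$, with the additional property that $\Phi\sigma$ lies in $\hull\sigma$. For flat $\sigma$ we set $\Phi\sigma=\sigma$. This is compatible with $\partial$, and it settles the degrees $n\leq 1$, where every simplex is flat.

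For $n\geq 2$, choose one representative $\sigma$ in each orbit of non-flat $n$-simplices under the automorphism group. By induction, $\Phi\partial\sigma$ is a flat cycle lying in $\hull\sigma$, whose norm is bounded independently of $\sigma$. Proposition~\ref{prop:fill} provides a flat chain $\Phi\sigma$ in $\hull\sigma$ with $\partial\Phi\sigma=\Phi\partial\sigma$, again of norm bounded independently of $\sigma$.

An automorphism fixing the tuple $\sigma$ fixes $\hull\sigma$ pointwise, since its fixed set is convex. It therefore fixes $\Phi\sigma$. Thus $\Phi(g\sigma)=g\Phi\sigma$ is a well-defined extension to the orbit of $\sigma$, and it has all the required properties.
\end{proof}

The \textbf{flatmate complex} of~\cite{BM,Flat} is the augmented complex of real alternating flat chains whose entries are vertices of $X$. The following deduction is not needed for the vanishing theorems.

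\begin{proof}[Proof of Corollary~\ref{icor:flatmate}]
Let $\pi\colon X\to X$ send each point to a vertex of the smallest closed cell containing it. Then $\pi$ fixes all vertices and maps each apartment into itself. Fix a vertex $o$. For a flat chain $z$ whose entries are vertices, $hz=\pi\Phi(o*z)$ is a chain of the same kind. The map $h$ is bounded in each degree, and $\partial hz+h\partial z=\pi\Phi z=z$ by~\eqref{eq:cone}. Now extend scalars to $\RR$ and compose $h$ with alternation, which is a chain projection of norm at most one.
\end{proof}

\section{Vanishing theorems}

We use three standard properties of the continuous bounded cohomology of a locally compact group $G$.

\begin{enumerate}[(H1)]
\item If $G$ acts on a non-empty set $X$ with compact open stabilisers, then $\hcb^\bullet(G)$ is the cohomology of the complex $\ell^\infty(X^{\bullet+1})^G$ of bounded invariant cochains~\cite[Thms.~4.5.2 and~7.2.1]{Book}.
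\item If $N\lhd G$ is closed and $G/N$ is amenable, then $\hcb^\bullet(G)$ injects into $\hcb^\bullet(N)$~\cite[Prop.~8.6.6]{Book}.
\item If $N\lhd G$ is closed and amenable, then $\hcb^\bullet(G)\cong\hcb^\bullet(G/N)$~\cite[Cor.~8.5.2]{Book}.
\end{enumerate}

\subsection{Groups acting on buildings}\label{sec:aut}
Strong transitivity has its usual meaning~\cite[\S6.1]{AB}: the type-preserving elements of $G$ act transitively on the pairs (chamber, apartment containing it). As in~\cite{Flat}, we need only the following consequence~\cite[Prop.~6.6]{AB}.

\begin{enumerate}[(T)]
\item Given two apartments, some element of $G$ maps the first onto the second and fixes their intersection pointwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ithm:building}]
The stabiliser of a point of the building $X$ is compact by properness. It is open because it contains the subgroup fixing all vertices of some chamber. By (H1), it suffices to find a bounded invariant primitive for a given bounded invariant cocycle $c\colon X^{n+1}\to\RR$, where $n\geq 1$. We view cochains as homomorphisms on chains, so that $c\circ\partial=0$.

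Fix an apartment $A$ and a point $a\in A$, and let $N<G$ be the setwise stabiliser of $A$. It acts on $A$ through a discrete group $\Gamma$ of Euclidean isometries. This group is virtually abelian and so has a left-invariant mean $\mu$. For $\tau\in A^n$, set
\[
b(\tau)=\mu\big(\gamma\mapsto c((\gamma a)*\tau)\big).
\]
Then $b$ is bounded and $N$-invariant. By~\eqref{eq:cone}, we have $c(\sigma)=c((\gamma a)*\partial\sigma)$ for all $\gamma$, and hence $c(\sigma)=b(\partial\sigma)$ for all $\sigma\in A^{n+1}$.

Suppose that $\tau$ and $g\tau$ both lie in $A$, where $g\in G$. By (T), some $u\in G$ maps $A$ onto $g^{-1}A$ and fixes $\tau$. Then $gu\in N$ sends $\tau$ to $g\tau$, so $b(g\tau)=b(\tau)$. Since every flat simplex has a translate in $A$, it follows that $b$ extends to a bounded $G$-invariant function on all flat $(n-1)$-simplices. By invariance, $c=b\circ\partial$ on all flat $n$-chains.

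Take $\Phi$ from Theorem~\ref{ithm:straight} and $D$ from Lemma~\ref{lem:homotopy}. On $C_n$ we have
\[
c=c\circ(\Phi+\partial D+D\partial)=b\circ\partial\Phi+c\circ D\partial=(b\circ\Phi+c\circ D)\circ\partial,
\]
and the cochain $b\circ\Phi+c\circ D$ is bounded and $G$-invariant.
\end{proof}

\subsection{Algebraic groups}
A smooth connected affine $k$-group is \textbf{quasi-reductive} if it has no non-trivial $k$-split smooth connected unipotent normal subgroup. In characteristic zero this means reductive. We use the existence of Bruhat--Tits buildings in the following form. It is due to Bruhat and Tits~\cite{BT1,BT2} for reductive groups and to Solleveld~\cite{Solleveld} in general; see also Louren\c{c}o~\cite{Lourenco}. Solleveld's extension is likewise invoked in~\cite[\S4.2]{Flat}.

\begin{thm}[Bruhat--Tits, Solleveld]\label{thm:BT}
Let $\QQ$ be a quasi-reductive group over a non-Archimedean local field $k$, with no non-trivial $k$-split central torus. Then $\QQ(k)$ acts properly and strongly transitively on a locally finite Euclidean building, which is a point if $\QQ$ is anisotropic.
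\end{thm}

\begin{proof}[Proof of Theorem~\ref{ithm:algebraic}]
The group $\GG$ has a smooth closed subgroup with the same $k$-points~\cite[Lem.~C.4.1]{CGP}. Let $\GG_1$ be the identity component of that subgroup. Then $\GG_1(k)$ is closed, normal and of finite index in $\GG(k)$.

The derived series of $\GG_1$ consists of smooth connected normal subgroups. For dimension reasons, it stabilises at a perfect group $\PP$, and $\GG_1(k)/\PP(k)$ is soluble. By two applications of (H2), it suffices to prove the theorem for $\PP$. Note that $\PP$ is affine. Indeed, over an algebraic closure it is an extension of an abelian variety by an affine group, by the Barsotti--Chevalley theorem~\cite[Ch.~8]{Milne}, and this abelian variety is trivial since $\PP$ is perfect.

Let $\UU$ be the maximal $k$-split smooth connected unipotent normal subgroup of $\PP$, so that $\QQ=\PP/\UU$ is quasi-reductive~\cite[App.~B]{CGP}. As $\UU$ is an iterated extension of additive groups, $\mathrm{H}^1(k,\UU)$ is trivial and $\PP(k)\to\QQ(k)$ is onto. By the open mapping theorem, $\QQ(k)\cong\PP(k)/\UU(k)$ as topological groups. Since $\UU(k)$ is nilpotent, (H3) reduces us to the case of $\QQ$.

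Finally, $\QQ$ is perfect. Over an algebraic closure, its quotient by the unipotent radical is therefore semisimple. A central torus of $\QQ$ embeds in the centre of this quotient and so is trivial. Thus Theorem~\ref{thm:BT} applies to $\QQ$, and Theorem~\ref{ithm:building} gives $\hcb^n(\QQ(k))=0$ for all $n\geq 1$.
\end{proof}

\end{document}
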